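\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stability and loss of all uniform states in a nonequilibrium spinor polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-mode description of a pumped, decaying polariton condensate, a magnetic field drives a transition from synchronized to desynchronized polarization dynamics, with a wide bistable range at weak damping. We determine analytically what remains of this picture when fluctuations of every wavelength are allowed. For synchronized states we find an exact, necessary and sufficient stability criterion. At weak dissipation we also obtain the threshold of the desynchronized limit cycle, and hence a stability diagram in closed form. Most of the bistable range disappears. Above a critical Josephson coupling it is replaced by a window of fields in which every spatially uniform solution, whatever its time dependence, is linearly unstable. Close to the condensation threshold such a window exists for every strength of the nonlinear loss.
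\end{abstract}
\maketitle

\section{Introduction}

Microcavity polaritons form condensates that are sustained by pumping against decay and have two circular polarization components \cite{kasprzak,carusotto}. Anisotropy of the cavity couples these components, while a magnetic field detunes them. Two coupled condensates of this kind can lock to a common frequency or oscillate at different ones \cite{wouters,eastham}.

Borgh, Keeling and Berloff \cite{bkb} studied this competition in a spinor complex Gross--Pitaevskii equation. Without spatial structure, they reduced the dynamics approximately to that of a driven pendulum, in which a fixed point and a limit cycle can coexist. They computed the finite-momentum modes of the fixed point, numerically and for small polarization. In simulations of a trapped condensate they also found period-doubled and apparently chaotic attractors. They did not analyze spatial fluctuations about the uniform limit cycle.

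Later work extended the few-mode dynamics to reservoirs and dissipative couplings \cite{ohadi,khan,shelykh}. Spatial stability of stationary spinor states was examined in reservoir models \cite{liew,xu}. In particular, Liew \emph{et al.} \cite{liew} found numerically that, under circularly polarized pumping, some states that are stable at zero momentum decay by parametric scattering. Under coherent driving, a different problem in which the pump fixes the phase, there are parameter ranges where all stationary uniform states are unstable \cite{gavrilov,asgar}. Parametric instability of a uniformly running phase is known in extended Josephson junctions \cite{pagano}, and related instabilities occur in coupled atomic condensates \cite{bouchoule,batini}. That mechanism is one of the two at work below.

Here we treat the untrapped model of Ref.~\cite{bkb} at all wavevectors. To our knowledge, neither an exact stability criterion for its synchronized states nor the spatial stability threshold of its limit cycle has been given. We obtain the first for all parameters and the second at weak dissipation. We then show that there are fields at which no uniform solution of any kind is stable. This requires control of every trajectory of the two-mode model, since the instability of stationary states alone leaves room for uniform oscillations.

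Section~\ref{sec:model} sets out the model, and Sec.~\ref{sec:sync} treats synchronized states. Section~\ref{sec:weak} derives the diagram at weak dissipation, and Sec.~\ref{sec:thr} considers weak pumping with arbitrary nonlinear loss. Sections~\ref{sec:exp} and \ref{sec:conc} discuss signatures and conclusions. The appendices contain the technical estimates.

\section{Model and two-mode dynamics}
\label{sec:model}

For $\psi=(\psi_L,\psi_R)^T$, the equation of Ref.~\cite{bkb} without a trap is
\begin{equation}
i\partial_t\psi=\Big[-\nabla^2+\frac{\Delta}{2}\tau_z+J\tau_x+i\alpha+g_dR+g_sz\tau_z\Big]\psi,
\qquad g_d=2-u-i\sigma,\quad g_s=u-i\sigma .
\label{gpe}
\end{equation}
The $\tau$ are Pauli matrices, $\rho_j=|\psi_j|^2$, $R=(\rho_L+\rho_R)/2$ and $z=(\rho_L-\rho_R)/2$. The net gain $\alpha$, nonlinear loss $\sigma$ and Josephson coupling $J$ are positive, and $\Delta$ is the Zeeman splitting. The spin anisotropy $u$ ($u_a$ in Ref.~\cite{bkb}) is about $1.1$ for polaritons. We assume $0<u<2$ throughout, and write
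\[
n=\alpha/\sigma,\quad g=1-u,\quad p=z/R,\quad q=\sqrt{1-p^2},\quad P=p^2,\quad Q=q^2 .
\]

Uniform solutions $\psi_j=\sqrt{\rho_j}e^{i\phi_j}$, with $\theta=\phi_L-\phi_R$, obey the two-mode equations
\begin{equation}
\dot\theta=-\Delta-2uz+2J\frac pq\cos\theta,\quad
\dot z=2\sigma(n-2R)z-2JRq\sin\theta,\quad
\dot R=2\sigma(nR-R^2-z^2).
\label{two}
\end{equation}
Since $0\le z^2\le R^2$, every nonzero solution satisfies
\begin{equation}
n/2\le\liminf_{t\to\infty}R\le\limsup_{t\to\infty}R\le n .
\label{bound}
\end{equation}
A fluctuation $\delta\psi_j=e^{i\phi_j}\chi_j(t)\cos(\mathbf k\cdot\mathbf r)$ obeys
\begin{equation}
i\dot\chi=(k^2+K)\chi+2G\re\chi+i(\alpha-\sigma\hat\rho)\chi-2i\sigma\hat\rho\re\chi,
\label{lin}
\end{equation}
where $\hat\rho=R+z\tau_z$, $G=\hat\rho+gRq\tau_x$, and
\[
K=J\big[\cos\theta\,\tau_x+\sin\theta\,\tau_y-q^{-1}\cos\theta\,(1-p\tau_z)\big].
\]
We call a uniform solution \emph{stable} if, for each $k\ne0$, all solutions of the linearized equation decay exponentially. We call it \emph{unstable} if, for some $k\neq0$, one of them grows exponentially. The vacuum is unstable with rate $\alpha$ and is excluded from now on.

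\section{Exact stability of synchronized states}
\label{sec:sync}

At a fixed point of Eq.~(\ref{two}) define
\[
a=(2-u)R,\quad b=uR,\quad \gamma=\sigma R,\quad c=-J\cos\theta/q,\quad \ell=2P/Q .
\]
The fixed-point conditions are
\begin{equation}
R=\frac{n}{1+P},\qquad J\sin\theta=-\gamma pq,\qquad
c^2=\frac{J^2}{Q}-\gamma^2P,\qquad \Delta=-2p(b+c).
\label{fp}
\end{equation}
With $M=ac+abQ+bcP$, set
\begin{align}
F_1&=\big[c^2(1+P)+bcQ^2-\gamma^2P(1-3P)\big]/(2Q),\nonumber\\
F_2&=c^2+bcQ+\gamma^2(1-5P+P^2)-F_1,\nonumber\\
D&=cM+\gamma^2P\big[Qc+(P-Q)a+Pb\big],\label{coef}\\
H_2&=(P-\ell^2)(R-c)^2+Q(c-gR)^2+\gamma^2(1-5P),\nonumber\\
H_1&=(R+c)(F_1+F_2)+\ell(R-c)(F_1-F_2)-D,\qquad H_0=F_1F_2 .\nonumber
\end{align}

\medskip\noindent\textbf{Result 1.} \emph{Every synchronized state with $\cos\theta\ge0$ is unstable. A state with $\cos\theta<0$ is stable if and only if}
\begin{equation}
D\ge0\quad\text{and}\quad H(e)\equiv H_2e^2+H_1e+H_0>0\ \text{ for all }e>0 .
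\label{crit}
\end{equation}
\emph{It is unstable if $D<0$ or if $H(e)<0$ for some $e>0$.}
\medskip

When $H_0H_2\neq0$, the condition on $H$ reads $H_0>0$, $H_2>0$ and $H_1>-2\sqrt{H_0H_2}$.

To derive this, write $\delta\psi_{L,R}=\psi_{L,R}(\zeta_1\pm\zeta_2)\cos(\mathbf k\cdot\mathbf r)$, and let $e=k^2/2$ and $f=e+c$. Equation~(\ref{fp}) gives $J\psi_R/\psi_L=-(1-p)(c-i\gamma p)$ and $J\psi_L/\psi_R=-(1+p)(c+i\gamma p)$. Linearizing Eq.~(\ref{gpe}) then yields
\begin{align*}
\tfrac i2\dot\zeta_1&=e\zeta_1-p(c+i\gamma)\zeta_2+(a-i\gamma)\re(\zeta_1+p\zeta_2),\\
\tfrac i2\dot\zeta_2&=(f+i\gamma P)\zeta_2+(b-i\gamma)\re(p\zeta_1+\zeta_2).
\end{align*}
For $(\re\zeta_1,\im\zeta_1,\re\zeta_2,\im\zeta_2)\propto\exp(2\Lambda t)$, and with $\Lambda'=\Lambda-\gamma P$, the secular determinant is
\begin{align}
\mathcal P&=\begin{vmatrix}
\Lambda+\gamma&-e&2p\gamma&pc\\
e+a&\Lambda&p(a-c)&p\gamma\\
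p\gamma&0&\Lambda+\gamma Q&-f\\
pb&0&f+b&\Lambda'
\end{vmatrix}\nonumber\\
&=[\Lambda^2+\gamma\Lambda+e(e+a)][(\Lambda+\gamma Q)\Lambda'+f(f+b)]\nonumber\\
&\quad-P[2\gamma\Lambda+e(a-c)](\gamma\Lambda'+bf)+P(c\Lambda+\gamma e)(\gamma f-b\Lambda').
\label{det}
\end{align}

Suppose first that $c\le0$. Every term of Eq.~(\ref{det}) vanishes at $f=\Lambda'=0$, so the mode with $k^2=-2c$ has the exact growth rate $2\gamma P$. This proves instability if $p\ne0$; for $c=0$ one uses continuity in $k$. If $p=0$, then $c=-J$ and $\mathcal P(0)=e(e+a)f(f+b)$. This is negative for small $f<0$, so there is again a positive root.

Now let $c>0$. Collecting powers of $\Lambda$ gives
\[
\mathcal P=\Lambda^4+2\gamma Q\Lambda^3+(w_1+w_2)\Lambda^2+2\gamma Qw_1\Lambda+w_0,
\]
where
\begin{align*}
w_{1,2}&=e^2+[R+c\mp\ell(R-c)]e+F_{1,2},\\
w_0&=e\big[e^3+2(R+c)e^2+(M+2Rc+c^2+\gamma^2P^2)e+D\big].
\end{align*}
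By the Routh--Hurwitz criterion, all roots have negative real part exactly when $w_0>0$, $w_1>0$ and $w_1w_2-w_0>0$. In the last expression the terms in $e^4$ and $e^3$ cancel, and what remains is $H(e)$.

All coefficients of $w_0$ other than $D$ are positive, so $w_0>0$ for all $e>0$ exactly when $D\ge0$. If $w_0$ and $H$ are positive for all $e>0$, then $w_1$ cannot vanish. It is positive at large $e$, and therefore everywhere. This proves Eq.~(\ref{crit}). Finally, a polynomial with no root in $\re\Lambda>0$ is a limit of stable polynomials, so it satisfies the non-strict inequalities. This proves the last statement of Result 1.

At $k=0$ the same quartic gives $F_1,F_2>0$ as the condition for linear stability in the two-mode model. That condition is not sufficient in the extended system. Take the values $\alpha=4.4$, $\sigma=0.3$, $u=1.1$, $J=2$ used in Ref.~\cite{bkb}. The state with $p=-1/2$ and $c>0$ has $\Delta\simeq14.4$, $F_1\simeq8.6$ and $F_2\simeq5.8$, but $H_2\simeq-18$. Along this branch $H_2$ changes sign at $\Delta\simeq13.4$.

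\section{Stability diagram at weak dissipation}
\label{sec:weak}

We next let $\sigma\to0$ at fixed density scale $n$ and fixed
\begin{equation}
\delta=\frac{\Delta}{un}>0,\qquad \nu=\frac{2J}{\alpha}>0 .
\end{equation}
Thus gain and Josephson coupling are comparable, and both are small compared with the blueshift and the Zeeman splitting. In this section $1<u<2$, as is appropriate when opposite spins attract.

Let $P_*$ solve
\begin{equation}
4P^2=(1-P)^2\,[P+g^2(1-P)] ,
\label{pstar}
\end{equation}
that is, $\ell^2=P+g^2Q$. The ratio $\ell^2/(P+g^2Q)$ increases from zero with $P$ and exceeds $1$ at $P=1/3$. Hence $P_*$ is unique and lies in $(0,1/3)$. Define
\begin{equation}
\delta_*=\frac{2\sqrt{P_*}}{1+P_*},\qquad
\delta_f^2=\frac{1+\nu^2-\sqrt{1-2\nu^2}}{2},\qquad
\delta_s=\min(\delta_f,\delta_*),
\end{equation}
with $\delta_f=1$ when $\nu^2>1/2$. For $u=1.1$ one has $P_*\simeq0.177$ and $\delta_*\simeq0.715$.

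\medskip\noindent\textbf{Result 2.} \emph{For fixed $n,u,\delta,\nu$ and all sufficiently small $\sigma$:}
\begin{enumerate}
\item[(a)] \emph{A stable synchronized state exists if $\delta<\delta_s$. All synchronized states are unstable if $\delta>\delta_s$.}
\item[(b)] \emph{The two-mode model has an attracting desynchronized cycle with $\dot\theta=-\Delta+O(\sigma)$. In the extended system this cycle is stable if $\delta>\nu$, that is, if $\Delta>2uJ/\sigma$. If $\delta<\nu$ it has a period-doubling instability with growth rate $\alpha(\nu/\delta-1)+O(\sigma^2)$.}
\item[(c)] \emph{If $\delta>\delta_*$, every uniform solution that does not converge to this cycle is unstable.}
\end{enumerate}
\emph{In particular, every uniform solution is unstable when}
\begin{equation}
\delta_*\,\frac{u\alpha}{\sigma}<\Delta<\frac{2uJ}{\sigma}.
\label{window}
\end{equation}

In this limit the two-mode model is bistable throughout $0<\delta<\delta_f$. In the extended system a stable fixed point and the stable cycle coexist only between $\delta=\nu$ and $\delta=\delta_s$. As shown below, $\delta_s\le\nu/\sqrt{1-P_*}$, so for $u=1.1$ this range spans at most about ten percent in field. It closes at $\nu=\delta_*$, or $J\simeq0.358\,\alpha$, and for larger $J$ the window (\ref{window}) opens.

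\subsection{Fixed points}

If $c\to0$ as $\sigma\to0$, Eq.~(\ref{fp}) gives at leading order
\[
\delta=\frac{2\sqrt P}{1+P},\qquad \frac{4Qc^2}{\alpha^2}=\nu^2-\delta^2Q .
\]
Both $\delta$ and $\delta^2Q$ increase with $P$ on $[0,1/3]$, and on that interval $\delta^2Q=\nu^2$ is equivalent to $\delta=\delta_f$. At $\delta=\delta_s$ we have $\delta^2Q\le\nu^2$ and $P\le P_*$, which gives the bound on $\delta_s$ just quoted.

For $\delta<\delta_s$, the implicit function theorem provides a fixed point with $c>0$ of exact order $\sigma$ and $P<P_*$. At this point
\[
F_{1,2}=\tfrac12bcQ+O(\sigma^2),\qquad D=abcQ+O(\sigma^2),\qquad H_1=(u-1)RbcQ+O(\sigma^2),
\]
\[
H_2=R^2(P+g^2Q-\ell^2)+O(\sigma).
\]
All of these are positive, so the state is stable.

Conversely, suppose that states which are not unstable exist along a sequence $\sigma\to0$. By Result 1 they have $c>0$, $H_0\ge0$ and $H_2\ge0$. If $c$ stayed bounded away from zero along a subsequence, then $Q\le J^2/c^2\to0$. This would give $F_1\ge c^2/(2Q)>0$ and $F_2\le c^2+bcQ-c^2/(2Q)<0$, contradicting $H_0\ge0$. Hence $c\to0$. In the limit, $H_2\ge0$ requires $P\le P_*$, and $c^2\ge0$ requires $\delta^2Q\le\nu^2$. Thus $\delta\le\delta_s$, which proves (a).

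\subsection{The desynchronized cycle}

Away from $z_*=-\Delta/(2u)$ and from $q=0$, we may use $\theta$ as the independent variable in Eq.~(\ref{two}). Averaging gives $\dot\rho_j=2\sigma(n-\rho_j)\rho_j$, with a hyperbolic sink at $(R,z)=(n,0)$. By the averaging theorem (Appendix~\ref{app:tools}) there is an attracting cycle within $O(\sigma)$ of this point. Its basin contains a $\sigma$-independent neighborhood of the set $z=0$, $n/2\le R\le n$.

At the extrema of $R$ on the cycle, $R(n-R)=z^2$. Therefore $R=n+O(\sigma^2)$, and
\[
\frac{dz}{d\theta}=\frac{2\alpha z+2Jn\sin\theta}{\Delta}\Big(1-\frac{2uz}{\Delta}\Big)+O(\sigma^3).
\]
This fixes the oscillating part of $z$, and its integral over a period shows that the mean of $z$ is $O(\sigma^2)$. Hence
\[
z=-\frac{2Jn}{\Delta}\cos\theta+O(\sigma^2).
\]

Insert this in Eq.~(\ref{lin}), and introduce density and spin amplitudes by $\chi_{L,R}=(d\pm s)/\sqrt2$. Up to $O(\sigma^2)$ terms that do not depend on $k$,
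\begin{gather}
i\dot d=k^2d+2ng_d\re d+\frac{\partial h}{\partial\bar d},\qquad
i\dot s=k^2s+2ng_s\re s+\frac{\partial h}{\partial\bar s},\label{ds}\\
h=-2J\cos\theta\,|s|^2-2J\sin\theta\,\im(\bar ds)-\frac{8Jn}{\Delta}\cos\theta\,\re d\,\re s .\nonumber
\end{gather}
To the same accuracy we may put $\theta=-2\pi t/T$, where $T=2\pi/\Delta+O(\sigma)$ is the period.

Appendix~\ref{app:long} shows that all modes with $0<k\le k_0$ decay, for some $k_0$ independent of $\sigma$. For $k\ge k_0$ we use the Bogoliubov frequencies and amplitudes
\[
\omega_d^2=k^2[k^2+2n(2-u)],\qquad \omega_s^2=k^2(k^2+2nu),\qquad
\beta_s=\frac{\sqrt{\omega_s}}{k}\re s+\frac{ik}{\sqrt{\omega_s}}\im s,
\]
with $\beta_d$ defined in the same way. This transformation is canonical, and it and its inverse are bounded uniformly for $k\ge k_0$. It gives
\begin{equation}
\dot\beta_j=-i\omega_j\beta_j-\alpha(\beta_j+\bar\beta_j)-i\,\partial h/\partial\bar\beta_j+O(\sigma^2)|\beta| .
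\end{equation}

The terms of $h$ of the form $\bar\beta_j\beta_l$ conserve $|\beta|^2=|\beta_d|^2+|\beta_s|^2$. Of the remaining terms, only
\[
e^{i\theta}\big(\tfrac12\kappa_s\bar\beta_s^2+\kappa_{ds}\bar\beta_d\bar\beta_s\big)+\text{c.c.}
\]
can be resonant. Substitution in $h$ gives
\begin{equation}
\kappa_s=\frac{Jun}{\omega_s},\qquad
\kappa_{ds}=-\frac{J}{\sqrt{\omega_d\omega_s}}\Big(\frac{\omega_s-\omega_d}{4}+\frac{nk^2}{\Delta}\Big).
\end{equation}
Using $\omega_s^2-\omega_d^2=4n(u-1)k^2$, the values on resonance are
\begin{equation}
\kappa_s=\frac{\alpha\nu}{\delta}\quad(2\omega_s=\Delta),\qquad
|\kappa_{ds}|=\frac{\alpha\nu}{2\delta}\frac{k^2}{\sqrt{\omega_d\omega_s}}<\frac{\alpha\nu}{2\delta}\quad(\omega_s+\omega_d=\Delta).
\label{kap}
\end{equation}
Since $\omega_s>\omega_d$, the two resonances occur at different $k$.

Let $\delta>\nu$. Choose small disjoint intervals around the two resonant wavenumbers, on which the relevant $|\kappa|$ is at most $r\alpha$ with $r<1$. These intervals do not depend on $\sigma$. At any $k\ge k_0$, Eq.~(\ref{remove}) eliminates $-\alpha\bar\beta_j$ and all pair terms, except for the one resonant term if $k$ lies in its interval. In the new variables
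\[
\frac{d}{dt}|\beta|^2\le2\big[-(1-r)\alpha+O(\sigma^2)\big]|\beta|^2 ,
\]
uniformly in $k\geq k_0$. The cycle is therefore stable.

Let $\delta<\nu$, and choose $k$ so that $\omega_s=\pi/T$. Because $0<\omega_d<\omega_s$, every term of $h$ other than the $\kappa_s$ term is nonresonant and can be eliminated, as can $-\alpha\bar\beta_j$. With $\beta_s=Be^{-i\pi t/T}$, we obtain up to $O(\sigma^2)$
\[
\dot B=-\alpha B-i\kappa_s\bar B,\qquad \dot\beta_d=-(\alpha+i\omega_d)\beta_d .
\]
The monodromy matrix of this system, in the variables $\beta$, is normal. It has the simple eigenvalue $-e^{(\kappa_s-\alpha)T}$, separated from the others by a distance at least of order $\sigma$. The remainder therefore shifts this eigenvalue by $O(\sigma^2)$ and leaves it real. With Eq.~(\ref{kap}) this proves (b).

Solutions that converge to the cycle do so with asymptotic phase, so their linearization tends to the periodic one. They inherit the instability by Floquet's theorem and the persistence of growth stated in Appendix~\ref{app:tools}.

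\subsection{All other uniform solutions}

Appendix~\ref{app:global} shows the following. Given any tolerance, for small $\sigma$ a solution that does not converge to the cycle eventually stays within that tolerance of a single point $(R,z)$. This point is either fully polarized, $(n/2,\pm n/2)$, or, if $\delta<1$, has $z=z_*$ and $\delta=2\sqrt P/(1+P)$. In each case $R=n/(1+P)$, and $P>P_*$ when $\delta>\delta_*$. We now show that any such solution is unstable, whatever $\theta(t)$ does.

To include the fully polarized points, write $\psi_j=e^{-i\Phi_j}\tilde\psi_j$ and $\delta\psi_j=e^{-i\Phi_j}\xi_j\cos(\mathbf k\cdot\mathbf r)$, where
\[
\dot\Phi_{L,R}=(2-u)R\pm(\Delta/2+uz).
\]
Then $d\tilde\psi/dt=O(\sigma)$. The only fast angle is $\vartheta=\Phi_L-\Phi_R$, which enters through $Je^{\pm i\vartheta}$.

At $\sigma=0$ the equation for $\xi$ is Hamiltonian with constant coefficients. Its frequencies are $\omega_\pm=k\sqrt{k^2+2\lambda_\pm}$, where
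\[
\lambda_\pm=R(1\pm Y),\qquad Y=\sqrt{P+g^2Q}\in[\,|g|,1],
\]
are the eigenvalues of $G$. The frequencies are positive and distinct, so there are canonical normal amplitudes $\beta_\pm$ depending smoothly on $\tilde\psi$. At order $\sigma$, the Josephson term and the time dependence of this basis add Hamiltonian terms, whose diagonal entries are imaginary.

By Eq.~(\ref{lin}), the gain acts as $\alpha-3\sigma\hat\rho$ on $\re\chi$ and as $\alpha-\sigma\hat\rho$ on $\im\chi$. In each normal mode both quadratures lie along a unit eigenvector $v_\pm$ of $G$, with $v_\pm^T\tau_zv_\pm=\pm p/Y$. The real parts of the diagonal entries are thus $\Gamma_\pm=v_\pm^T(\alpha-2\sigma\hat\rho)v_\pm$. At the points in question this is
\begin{equation}
\Gamma_\pm=-\sigma R\,(Q\pm2P/Y).
\label{gam}
\end{equation}
Hence $\Gamma_+<0$, while $\Gamma_->0$ precisely when $P>P_*$.

Each of $2\omega_\pm$ and $\omega_+\pm\omega_-$ increases strictly with $k$. We can therefore fix $k$ so that none equals $|\dot\vartheta|=|\Delta+2uz|$ at any of the points. We then choose the tolerance small, and finally $\sigma$. Equation~(\ref{remove}) eliminates all off-diagonal terms, leaving
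\[
\frac{d}{dt}\big(|\beta_-|^2-|\beta_+|^2\big)\ge C\sigma\big(|\beta_-|^2+|\beta_+|^2\big)
\]
at late times, with $C>0$. Any fluctuation with $|\beta_-|>|\beta_+|$ then grows exponentially. This proves (c).

Equation~(\ref{gam}) also explains the boundary $\delta_*$. Locking requires a density imbalance that compensates the Zeeman splitting. Once the minority component is sufficiently depleted, it no longer saturates its own gain, and its Bogoliubov modes are amplified.

\section{Weak pumping with arbitrary nonlinear loss}
\label{sec:thr}

The absence of stable uniform states does not rely on small $\sigma$.

\medskip\noindent\textbf{Result 3.} \emph{Fix any $\sigma>0$, $0<u<2$ and $J>0$, and let}
\begin{equation}
\sqrt2\,J<\Delta\le\sqrt3\,J .
\label{win2}
\end{equation}
\emph{For all sufficiently small $\alpha>0$, every uniform solution is unstable.}
\medskip

The small parameter is now $n$. The matrix $\Delta\tau_z/2+J\tau_x$ has eigenvalues $\pm W/2$, with $W=\sqrt{\Delta^2+4J^2}$, and real unit eigenvectors $\mathbf e_\pm$. In this section $P=\Delta^2/W^2$ and $Q=1-P$ refer to these eigenvectors. In their basis $\tau_z$ has diagonal entries $\pm\sqrt P$ and off-diagonal entries $\sqrt Q$. The range (\ref{win2}) is $1/3<P\le3/7$.

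Put $\psi=\sqrt n\sum_\pm C_\pm\mathbf e_\pm e^{\mp iWt/2}$ and $N_\pm=|C_\pm|^2$. Averaging over the period $2\pi/W$ gives, up to $O(n^2)$,
\[
i\dot C_\pm=n(i\sigma+UN_\pm+U'N_\mp)C_\pm,\qquad
U=\frac{g_d+Pg_s}{2},\quad U'=\frac{g_d+(Q-P)g_s}{2}.
\]
The populations obey $\dot N_\pm=-\alpha N_\pm\,\partial\mathcal L/\partial N_\pm$, where
\[
\mathcal L=\tfrac12(1+P)(N_+^2+N_-^2)+2QN_+N_--2(N_++N_-).
\]
Apart from the vacuum, which Eq.~(\ref{bound}) excludes, there are three equilibria. Two have a single occupied mode, with population $2/(1+P)$. The third has $N_\pm=N=2/(3-P)$.

For any $\eta>0$ and small $n$, every solution eventually stays within $\eta$ of one equilibrium. To see this, take balls of radius $\eta'\ll\eta$ about the equilibria. Outside them $\mathcal L$ decreases at a rate of order $n$, even with the $O(n^2)$ remainder. Each excursion to distance $\eta$ lowers $\mathcal L$ by more than twice its variation inside a ball, so there can be only finitely many excursions.

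Write the fluctuation as $\delta\psi=\cos(\mathbf k\cdot\mathbf r)\sum_\pm v_\pm\mathbf e_\pm e^{\mp iWt/2-ik^2t}$. For $k^2=W$ the averaged equations are
\begin{align*}
i\dot v_+&=n\big[(i\sigma+2UN_++U'N_-)v_++U'C_+\bar C_-v_-\big],\\
i\dot v_-&=n\big[(i\sigma+2UN_-+U'N_+)v_-+U'C_-\bar C_+v_++\tfrac12g_sQC_+^2\bar v_-\big].
\end{align*}
The last term scatters two particles from the upper mode to momenta $\pm\mathbf k$ on the lower branch. For $k^2=2W$ the equations are the same without that term.

Near a single-mode equilibrium take $k^2=2W$. The empty mode then grows at the rate $\alpha(3P-1)/(1+P)>0$.

Near the third equilibrium take $k^2=W$. With $\varphi_\pm=\arg C_\pm$, set $v_\pm=e^{i\varphi_\pm+i(\varphi_+-\varphi_-)}y_\pm$. Up to $O(n\eta+n^2)$,
\[
i\dot y_+=nN(Uy_++U'y_-),\qquad i\dot y_-=nN\big(Uy_-+U'y_++\tfrac12g_sQ\bar y_-\big).
\]
As a real $4\times4$ system, this has determinant $(nN)^4$ times
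\[
|U^2-U'^2|^2-\tfrac14|g_sQU|^2
=\tfrac14|g_s|^2\Big[(3P-1)^2\big|g_d+\tfrac12Qg_s\big|^2-\tfrac14Q^2|g_d+Pg_s|^2\Big].
\]
Since $\re(g_d\bar g_s)>0$ and $Q/2<P$, we have $|g_d+Qg_s/2|<|g_d+Pg_s|$. Moreover $0<3P-1\le Q/2$ for $1/3<P\le3/7$. The determinant is therefore negative, and there is a positive real eigenvalue.

In both cases the growth rate is of order $n$, so it survives the neglected terms when $\eta$ and $n$ are small (Appendix~\ref{app:tools}). This proves Result 3.

\section{Experimental signatures}
\label{sec:exp}

At weak dissipation, a uniform synchronized condensate cannot sustain a circular polarization degree above $\sqrt{P_*}\simeq0.42$. Beyond it, modes belonging mainly to the minority spin are amplified. Since $H_0=O(\sigma^2)$ and $H_1=O(\sigma)$, the unstable band extends down to $k^2=O(J)$, far below the blueshift.

On lowering the field through $\Delta=2uJ/\sigma$, a desynchronized condensate should start to emit on a ring in momentum space. The condition $2\omega_s=\Delta$ gives its radius,
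\[
k^2=\sqrt{u^2n^2+\Delta^2/4}-un .
\]
The emission includes a line midway between the two Zeeman lines.

These results suggest an origin for the unusual attractors in the trapped simulations of Ref.~\cite{bkb}. The cycle of winding number two was found at $J=1$ and $\Delta=6.4$, a little below $2uJ/\sigma\simeq7.3$, where we find period doubling. The irregular attractors were found at $J=2$, for which $\nu\simeq0.91>\delta_*$. This comparison is only qualitative, because a trap changes the modes and the corrections to Result 2 are appreciable at $\sigma=0.3$.

\section{Conclusions}
\label{sec:conc}

Spatial fluctuations change the synchronization transition of a spinor condensate even without a trap. The stability of a synchronized state at all wavevectors reduces exactly to the sign of one coefficient and the positivity of one quadratic. At weak dissipation, gain in the minority component limits locking from above, and parametric emission of spin waves limits the desynchronized cycle from below. These limits cross when $J/\alpha=\delta_*/2$, and beyond that value they enclose a range of fields with no stable uniform solution. Near threshold such a range exists for every $\sigma$.

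All statements concern linear stability in Eq.~(\ref{gpe}), whose gain is independent of momentum. For $\delta<\delta_*$ we have not excluded further uniform attractors confined near $z=z_*$, and the range in Result 3 is sufficient rather than sharp. The form of the patterns that replace the uniform states remains to be determined.

\appendix

\section{Perturbation results used}
\label{app:tools}

\emph{Averaging} \cite{svm}. For a smooth system $\dot x=\epsilon F(x,t,\epsilon)$, periodic in $t$, a periodic near-identity transformation gives the averaged system up to $O(\epsilon^2)$ on compact sets. A hyperbolic sink of the averaged system continues to an attracting periodic orbit at distance $O(\epsilon)$. For small $\epsilon$ this orbit attracts any given compact part of the basin of the sink.

\emph{Persistence of growth} \cite{coppel}. If a constant matrix $A$ has an eigenvalue with positive real part, then $\dot x=[A+B(t)]x$ has an exponentially growing solution whenever $\limsup_{t\to\infty}\|B(t)\|$ is sufficiently small. This is the roughness of exponential dichotomies, applied to $A$ shifted by a positive constant.

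\emph{Elimination of nonresonant terms.} Consider $\dot\xi=[L+\sigma B]\xi$, where $L=\operatorname{diag}(-i\Omega_j)$ with real $\Omega_j$, and conjugate amplitudes are counted among the components. Let $B_{jl}$ be a finite sum of terms $B^{(m)}_{jl}e^{im\vartheta}$ with bounded coefficients. Suppose that $B^{(m)}$, $\Omega_j$ and $\dot\vartheta$ have time derivatives $O(\sigma)$. The substitution $\xi\to(1+\sigma S)\xi$ replaces $B$ by $B+[L,S]-\dot S+O(\sigma)$. Choosing
\begin{equation}
S_{jl}=\frac{B^{(m)}_{jl}e^{im\vartheta}}{i(\Omega_j-\Omega_l+m\dot\vartheta)}
\label{remove}
\end{equation}
thus eliminates any term whose denominator is bounded away from zero. The error in the equation is $O(\sigma^2)$. It is uniform in the size of the $\Omega_j$, because $S$, $\dot S$ and $[L,S]$ are bounded when $\dot\vartheta$ is.

\section{Long-wavelength modes of the cycle}
\label{app:long}

Let $\mathbf a=(\re d,\re s)$, $\mathbf b=(\im d,\im s)$ and $G_0=n\operatorname{diag}(2-u,u)$. The exact linearization has the form
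\[
\dot{\mathbf a}=k^2\mathbf b+\sigma(A_{11}\mathbf a+A_{12}\mathbf b),\qquad
\dot{\mathbf b}=-(k^2+2G_0)\mathbf a+\sigma(A_{21}\mathbf a+A_{22}\mathbf b).
\]
The $A_{ij}$ are bounded, periodic and independent of $k$. By Eq.~(\ref{ds}), the mean of $A_{11}$ is $-2n+O(\sigma)$.

At $k=0$, phase rotation and time translation give two periodic solutions,
\[
\chi_j=i\sqrt{\rho_j}\qquad\text{and}\qquad\chi_j=\frac{d}{dt}\sqrt{\rho_j}+i\sqrt{\rho_j}\,\dot\phi_j .
\]
Their imaginary parts are independent at leading order, because $\dot\theta=-\Delta+O(\sigma)$. Constant combinations of them form a matrix solution $(\mathbf a,\mathbf b)=(\sigma Z_1,1+\sigma Z_2)$, with $Z_{1,2}$ bounded and $Z_1$ of zero mean. Substituting $\mathbf a=\mathbf a'+\sigma Z_1y$ and $\mathbf b=(1+\sigma Z_2)y$ gives
\begin{align*}
\dot{\mathbf a}'&=\sigma[A_{11}+2Z_1G_0+O(\sigma+k^2)]\mathbf a'+k^2[1+O(\sigma)]y,\\
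\dot y&=-[k^2+2G_0+O(\sigma)]\mathbf a'+O(\sigma k^2)y .
\end{align*}
A periodic near-identity change $\mathbf a'\to\mathbf a''$ replaces $A_{11}+2Z_1G_0$ by its mean. With $\Omega=\operatorname{diag}(\omega_d,\omega_s)$, which is of order $k$, and $x=k^{-2}\Omega\mathbf a''$, we find
\[
\dot x=[-2\alpha+O(\sigma^2+\sigma k^2)]x+[\Omega+O(\sigma k)]y,\qquad
\dot y=-[\Omega+O(\sigma k)]x+O(\sigma k^2)y .
\]

Take $V=|x|^2+|y|^2-2\mu\,x\cdot y$, with $\mu=\epsilon\min(k/\sigma,\sigma/k)$. For a constant $C$ independent of small $\epsilon$, $k$ and $\sigma$,
\[
\tfrac12\dot V\le-\big[2\alpha-C(\sigma^2+\sigma k^2+\mu k)\big]|x|^2-\Big(\frac{\mu k}{C}-C\sigma k^2\Big)|y|^2+C\sigma(k+\mu)|x||y| .
\]
The choice of $\mu$ ensures that
\[
\mu k\le\epsilon\sigma,\qquad \sigma\mu^2\le\epsilon\mu k,\qquad \sigma k^2=\epsilon^{-1}\max(\sigma^2,k^2)\,\mu k .
\]
Choose $\epsilon$ small, and then $k_0$ and $\sigma$ small. For $0<k\le k_0$ the two diagonal coefficients are then at least $\alpha$ and $\mu k/(2C)$ in magnitude. The square of the cross coefficient is less than their product. Thus $V$ is positive definite and $\dot V$ is negative definite, and these modes decay exponentially.

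\section{Uniform solutions not attracted to the cycle}
\label{app:global}

By Eq.~(\ref{bound}), $n/2-\sigma\le R\le n+\sigma$ at late times. A solution outside the basin of the cycle therefore has $|z|\ge\eta_0$ at late times, with $\eta_0>0$ independent of $\sigma$. In particular $z$ keeps one sign.

Write $\psi_L\bar\psi_R=X_1+iX_2$. Then $\dot z=2\sigma(n-2R)z-2JX_2$ and $\dot X_1=(\Delta+2uz)X_2+O(\sigma)$. The function
\[
I(z)=\int_0^z\zeta(\Delta+2u\zeta)^2\,d\zeta
\]
increases strictly with $|z|$ on each side of zero, and
\begin{equation}
\frac{d}{dt}\big[I(z)+2Jz(\Delta+2uz)X_1\big]=-2\sigma(2R-n)z^2(\Delta+2uz)^2+O(\sigma^2).
\label{mono}
\end{equation}
This identity remains valid through the resonance $z=z_*$. Let $\mathcal Z=\{z_*,n/2,-n/2\}$, and measure time in units of $1/\sigma$. Two facts follow.

(i) Within one unit of time, $|z|$ rises by at most $\epsilon_\sigma$, where $\epsilon_\sigma\to0$ with $\sigma$. Indeed, by Eq.~(\ref{mono}), $I(z)$ rises by at most $O(\sigma)$.

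(ii) For each $\eta>0$ there is $\epsilon>0$ such that, for small $\sigma$, $|z|$ falls by at least $\epsilon$ in any unit of time that starts at distance at least $\eta$ from $\mathcal Z$. Otherwise, take a sequence of counterexamples with $\sigma,\epsilon\to0$. On this time scale $R$ and $z$ are uniformly Lipschitz, so a subsequence converges uniformly. In the limit $z$ is a constant outside $\mathcal Z\cup\{0\}$, by (i). Equation~(\ref{mono}) and $R\ge n/2$ then force $R\equiv n/2$. The equation for $R$ gives $z^2=n^2/4$, a contradiction.

Take $\eta$ small and $\epsilon_\sigma<\min(\eta,\epsilon)$, and sample the solution at unit steps. By (i) and (ii), $|z|$ cannot climb more than $\epsilon_\sigma$ above the $\eta$-neighborhood of a point of $\mathcal Z$. It cannot return to a neighborhood that it has left downward, and it cannot keep falling by $\epsilon$ forever. Hence $z$ eventually stays within $3\eta$ of a single point $z_c\in\mathcal Z$, where (i) covers the times between samples.

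Finally,
\[
\dot R=2\sigma\big[n^2/4-z^2-(R-n/2)^2\big].
\]
Together with Eq.~(\ref{bound}), this excludes $|z_c|>n/2$. It also confines $R$ eventually to within $O(\sqrt\eta)$ of $n/2+\sqrt{n^2/4-z_c^2}$. At that point $n=R(1+P)$, and for $z_c=z_*$ one has $\delta=2|z_*|/n=2\sqrt P/(1+P)$. These are the points used in Sec.~\ref{sec:weak}.

\end{document}
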